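\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm,enumerate}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathsf{V}}

\begin{document}

\title{Strong nonfinite basability of Brandt semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16Y60, 08B05, 08B15, 20M07}
\keywords{additively idempotent semiring, Brandt semigroup, finite basis problem, flat semiring, strongly nonfinitely based}

\begin{abstract}
We prove that a finite additively idempotent semiring is nonfinitely
based whenever its variety contains a Brandt semiring with at least
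two indices over a nontrivial group. This strengthens a theorem of
Shao and Yue from nonfinite basability to strong nonfinite basability.
The result follows from an interval theorem that allows arbitrary
groups, excludes all bases in a bounded number of variables, and
needs only the four-element semiring $B_0$ and one flat group at the
lower endpoint. It follows that every nonfinitely based finite
naturally semilattice-ordered inverse semigroup is strongly
nonfinitely based, and that Brandt monoids over all groups are
nonfinitely based as semirings. We also determine which finite flat
semirings with a nontrivial subgroup are strongly nonfinitely based.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A finite algebra can fail to have a finite identity basis in three
increasingly strong senses. It is \emph{nonfinitely based} if the
variety it generates has no finite basis. It is \emph{strongly
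nonfinitely based} if it lies in no finitely based variety generated
by a finite algebra. It is \emph{inherently nonfinitely based} if it
lies in no finitely based locally finite variety. We consider these
properties within the class of additively idempotent semirings
(ai-semirings).

The Brandt semiring $B_I(G)$ is the Brandt semigroup with group $G$
and index set $I$, in which any two distinct elements have sum zero.
Shaprynski\v{\i} found finite bases for the five-element Brandt
semiring $B_2$ and for its four-element subsemiring $B_0$
\cite{ShB2,ShB0}. Shao and Yue \cite[Theorem 3.1]{SY} proved that
$B_I(G)$ has no basis in a bounded number of variables when
$|I|\geq2$ and $G$ is nontrivial. They also showed that no finite
Brandt semiring is inherently nonfinitely based
\cite[Proposition 7.1]{SY}. Their paper leaves the intermediate
property undecided. It transfers nonfinite basability to larger
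varieties that satisfy its prism identities
\cite[Theorem 3.16]{SY}, and to varieties generated by finite
naturally semilattice-ordered inverse semigroups
\cite[Corollary 5.24]{SY}.

Several sources of strong nonfinite basability are known. Jackson,
Ren and Zhao \cite[Theorem 6.1]{JRZ} obtained it from nonabelian
nilpotent subgroups. Wang, Yin and Wang \cite{WYW} and Yue and Shao
\cite{YS} established it for the three-element semiring $S_7$; the
second paper requires only a certain nil subvariety of the variety of
$S_7$. Ren, Yue and Zhou \cite{RYZ} gave a Zimin-word condition for
the inherent property. None of these results applies to the Brandt
semiring $B_2(C_p)$ over a group of prime order
(Remark~\ref{rem:independent}).

Our main result shows that finite Brandt semirings with at least two
indices over nontrivial groups are strongly nonfinitely based
(Corollary~\ref{cor:brandt}). By the result just quoted, this is the
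strongest of the three properties that they can have. More generally,
let $T$ be any finite ai-semiring and take the variety generated by
$T$ together with all Brandt semirings. No subvariety containing $B_0$
and the flat extension of a nontrivial group has a basis in a bounded
number of variables (Theorem~\ref{thm:main}). The case of a
one-element $T$ already contains \cite[Theorem 3.1 and
Corollary 3.3]{SY}. The theorem also allows an additively neutral zero
to be adjoined to the Brandt semirings, and then it covers the trivial
group as well.

The proof replaces each variable in a prism identity of \cite{SY} by a
long word made of many blocks, all carrying the same information.
A pigeonhole argument, applied to all blocks at once, makes the
resulting identity true in $T$. On the other hand, an identity with
few variables cuts few of the blocks. The information can be read from
the uncut blocks, and this produces an invariant set of words. We take
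the prism identities and their incidence argument from \cite{SY}. The
plan of absorbing a long word into a sum of shorter words, and then
finding an invariant set containing the summands, was used for $S_7$
in \cite{WYW}. Intervals with an arbitrary finite generator at the
upper endpoint appear in \cite{YS}. Those two papers use random set
systems and semilinear sets. The new ingredient here is the block
encoding, which is explicit.

As a consequence, nonfinite basability and strong nonfinite basability
coincide for finite naturally semilattice-ordered inverse semigroups
(Theorem~\ref{thm:inverse}). We also remove the finite-exponent
hypothesis from the results on Brandt monoids in
\cite[Corollary 4.12]{JRZ} and \cite[Corollary 6.6]{SY}. Finally, we
prove a converse for flat semirings. A finite flat semiring with a
nontrivial subgroup is strongly nonfinitely based exactly when it
contains $B_0$, $S_7$ or a nonabelian group of prime-power order
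(Theorem~\ref{thm:flat}). In this class, therefore, $B_0$ is precisely
the obstruction missing from the earlier results.

Section~\ref{sec:preliminaries} contains the notation and the facts
about prisms. The main theorem is proved in Section~\ref{sec:brandt}.
Section~\ref{sec:consequences} gives the applications, and
Section~\ref{sec:flat} proves the classification for flat semirings.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Semirings and identities}

An \emph{ai-semiring} is an algebra $(S,+,\cdot)$ in which $(S,+)$ is
a semilattice, $(S,\cdot)$ is a semigroup, and both distributive laws
hold. The signature has no constants. We write $a\leq b$ if $a+b=b$.
Subgroups and idempotents always refer to multiplication. The variety
generated by $S$ is denoted by $\V(S)$. A \emph{bounded-variable
basis} is a possibly infinite identity basis whose members all involve
at most $k$ variables, for some fixed $k$.

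The free ai-semiring on a set $X$ consists of the finite nonempty
subsets of the free semigroup $X^+$, under union and setwise product
\cite{KP}. We identify terms with such sets, and denote words and
terms by bold letters. The inequality $\mathbf u\preceq\mathbf v$
stands for the identity $\mathbf u+\mathbf v\approx\mathbf v$. Every
identity is equivalent to finitely many inequalities
$\mathbf q\preceq\mathbf u$ in which $\mathbf q$ is a word and no new
variables occur.

An ai-semiring is \emph{flat} if it has a multiplicative zero $0$ and
$a+b=0$ whenever $a\ne b$. In a flat semiring $0$ is the greatest
element, and
\begin{equation}\label{eq:minimal}
 a\leq b\ne0\quad\Longrightarrow\quad a=b.
\end{equation}
Distributivity gives \emph{zero-cancellation}: each of $ab=ac\ne0$ and
$ba=ca\ne0$ implies $b=c$.

Let $G$ be a group and $I$ a nonempty set. The \emph{Brandt semiring}
$B_I(G)$ is the flat semiring on $(I\times G\times I)\cup\{0\}$ whose
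only nonzero products are
\[
 (i,g,j)(j,g',\ell)=(i,gg',\ell).
\]
For $|I|=1$ it is the \emph{flat extension} $\flat(G)=G\cup\{0\}$.
For $I=\{1,2\}$ we write $B_2(G)$, or just $B_2$ if $G$ is trivial.
With $e_{ij}=(i,1,j)$, put
\[
 B_0=\{e_{11},e_{12},e_{22},0\}\leq B_2.
\]
The semiring $S_7$ is the flat semiring $\{1,a,0\}$ with
multiplicative identity $1$ and $a^2=0$.

For an ai-semiring $S$, let $S^\bot$ be obtained by adjoining a new
element $\bot$ with
\[
 \bot+x=x,\qquad \bot x=x\bot=\bot.
\]
This semiring is often written $S^0$; we reserve the symbol $0$ for
the greatest element of a flat semiring. Put $E=\flat(\{1\})^\bot$.
Thus $E$ is the chain $\bot<1<0$, where $1$ is a multiplicative
identity, $0$ is idempotent, and $\bot$ absorbs multiplication.

By a \emph{test semiring} we mean one of
\[
 \flat(C_p)\ \ (p\text{ prime}),\qquad \flat(\mathbb Z),\qquad E,
\]
where $C_p$ is the cyclic group of order $p$. Every test semiring has
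a multiplicative identity. If $G$ is nontrivial, then $\flat(G)$
contains a test semiring.

\subsection{Prism identities}

We recall the configuration of \cite[Section 3.1]{SY}. Let $n\geq2$,
let $s$ range over the integers modulo $n$, and take three disjoint
sets of $2n$ letters:
\[
 A_1=\{a_s,\bar a_s\},\qquad A_2=\{b_s,d_s\},\qquad
 A_3=\{c_s,\bar c_s\}.
\]
Consider the $4n$ words
\[
 U_s=a_sb_sc_s,\quad V_s=a_{s+1}d_sc_s,\quad
 \bar U_s=\bar a_sb_s\bar c_s,\quad
 \bar V_s=\bar a_{s+1}d_s\bar c_s.
\]
They are the vertices of a graph $\Gamma_n$ in which each letter is an
edge joining the two words that contain it. The letters of
$A_1\cup A_3$ form two disjoint cycles of length $2n$, one through the
unbarred words and one through the barred words. The letters of $A_2$
are the \emph{rungs}, joining $U_s$ to $\bar U_s$ and $V_s$ to
$\bar V_s$. The graph is bipartite, with classes $\{U_s,\bar V_s\}$
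and $\{V_s,\bar U_s\}$.

Let $H_n$ be the set of all these words other than $U_0$. Every letter
occurs in a word of $H_n$. The $n$th \emph{prism identity} is
\begin{equation}\label{eq:prism}
 U_0\preceq\sum_{\mathbf w\in H_n}\mathbf w.
\end{equation}
As in \cite{SY}, let $\mathcal P$ be the variety defined by all prism
identities. Let $\mathcal P^\bot$ be the variety generated by the
semirings $S^\bot$ with $S\in\mathcal P$. It contains $\mathcal P$.

The first of the next two lemmas is \cite[Lemma 3.6]{SY}, and the
group case of the second is a form of \cite[Lemma 3.8]{SY}. We include
short proofs.

\begin{lemma}\label{lem:prism-valid}
Every Brandt semiring belongs to $\mathcal P$.
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:prism} in $B_I(G)$, and denote the value of a
letter by the letter itself. We may assume that the right side has a
nonzero value $w$. Then every word of $H_n$ has value $w$.
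Zero-cancellation gives $\bar a_sb_s=\bar a_{s+1}d_s$ for all $s$, and
$a_sb_s=a_{s+1}d_s$ for $s\ne0$.

Write $(i,g,j)^{-1}=(j,g^{-1},i)$ and put $\rho_s=a_s\bar a_s^{-1}$.
For $s\ne0$,
\[
 \rho_s=(a_sb_s)(\bar a_sb_s)^{-1}
       =(a_{s+1}d_s)(\bar a_{s+1}d_s)^{-1}=\rho_{s+1}.
\]
Hence $\rho_1=\rho_2=\cdots=\rho_0$. Since $a_sd_{s-1}$ and
$\bar a_sd_{s-1}$ are nonzero, $a_s$ and $\bar a_s$ have the same
right index, so $\rho_s\bar a_s=a_s$ for all $s$. Therefore
\[
 a_0b_0c_0=\rho_0\bar a_0b_0c_0=\rho_1\bar a_1d_0c_0=a_1d_0c_0=w.
 \qedhere
\]
\end{proof}

\begin{lemma}[Proper subfamilies]\label{lem:proper}
Let $M$ be a test semiring, let $F$ be a nonempty proper subset of
$H_n$, and let $x_\ell\in A_\ell$ for $\ell=1,2,3$. If $M$ satisfies
$x_1x_2x_3\preceq\sum_{\mathbf w\in F}\mathbf w$, then
$x_1x_2x_3\in F$.
\end{lemma}

\begin{proof}
If $M=E$, assign $1$ to $x_1,x_2,x_3$ and $\bot$ to all other letters.
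Some word of $F$ must have a value other than $\bot$, and that word is
$x_1x_2x_3$.

Now let $M=\flat(C)$, where $C$ is $C_p$ or $\mathbb Z$, and let
$\mathbb F$ be $\mathbb F_p$ or $\mathbb Q$, respectively. Write
$[\mathbf w]$ for the vector of letter multiplicities of $\mathbf w$
over $\mathbb F$. Suppose that $[x_1x_2x_3]$ is outside the span of
$\{[\mathbf w]:\mathbf w\in F\}$. Then some linear functional vanishes
on this span but not on $[x_1x_2x_3]$. After denominators are cleared
in the rational case, it gives an assignment in $C$ under which every
word of $F$ is the group identity and $x_1x_2x_3$ is not. This
contradicts \eqref{eq:minimal}. Hence
\[
 [x_1x_2x_3]=\sum_{\mathbf w}\mu_{\mathbf w}[\mathbf w],
\]
where $\mathbf w$ ranges over the vertices of $\Gamma_n$ and
$\mu_{\mathbf w}=0$ for $\mathbf w\notin F$.

Put $f(\mathbf w)=\mu_{\mathbf w}$ on one bipartition class and
$f(\mathbf w)=-\mu_{\mathbf w}$ on the other. Comparing coefficients
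shows that $x_1,x_2,x_3$ are exactly the edges at whose ends $f$ takes
different values. Removing these edges therefore disconnects
$\Gamma_n$, and $f$ is constant on each component.

Only one rung is removed. If $x_1$ and $x_3$ lay on different cycles,
the graph would remain connected. Thus they cut one cycle into two
paths and leave the other cycle intact. Each path remains joined to
the intact cycle unless it is a single vertex whose rung is $x_2$.
It follows that there are exactly two components, one of which is the
single vertex $\mathbf w_0=x_1x_2x_3$. If $\mathbf w_0\notin F$, then
$f(\mathbf w_0)=0$, so $f$ is a nonzero constant on the other $4n-1$
vertices. All of them then belong to $F$, although $|F|\leq4n-2$.
\end{proof}

\section{Brandt semirings}
\label{sec:brandt}

This section is devoted to the following interval theorem.

\begin{theorem}\label{thm:main}
Let $T$ be any finite ai-semiring, and let $\mathcal V$ be a variety
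with
\[
 B_0\in\mathcal V\subseteq\V(T)\vee\mathcal P^\bot.
\]
If $\mathcal V$ contains $\flat(G)$ for some nontrivial group $G$, or
contains $E$, then $\mathcal V$ has no bounded-variable basis.
\end{theorem}

It will be deduced from a statement about finite witnesses.

\begin{theorem}\label{thm:witness}
Let $M$ be a test semiring, and let $h\geq2$ and $k\geq1$. There are
an identity $\varepsilon$, depending only on $h$ and $k$, and a finite
ai-semiring $W$ such that:
\begin{enumerate}[$(\rm i)$]
\item $\varepsilon$ holds in $\mathcal P^\bot$ and in every
ai-semiring with at most $h$ elements;
\item $\varepsilon$ fails in $W$;
\item $W$ satisfies every identity of $B_0\times M$ in at most $k$
variables.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:brandt}
Let $G$ be a nontrivial group, let $|I|\geq2$, and let $T$ be a finite
ai-semiring. No variety between $\V(B_I(G))$ and
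$\V(T)\vee\mathcal P^\bot$ has a bounded-variable basis. In
particular, $T$ is nonfinitely based whenever $B_I(G)\in\V(T)$. Thus
$B_I(G)$ is strongly nonfinitely based if $G$ and $I$ are finite.
\end{corollary}

\begin{proof}
Both $B_0$ and $\flat(G)$ embed in $B_I(G)$, so
Theorem~\ref{thm:main} applies.
\end{proof}

The interval in the corollary is never empty, by
Lemma~\ref{lem:prism-valid}.

\subsection{Block encodings}

For the proof of Theorem~\ref{thm:witness}, fix $M$, $h$ and $k$, and
put
\[
 m=2k+5,\qquad r=h^{3m},\qquad n=2^r.
\]
Note that $2n>k+2$. We use the alphabet
\[
 X=\{t_i:1\leq i\leq3m\}\cup
   \{y_{ij}:1\leq i\leq3m,\ 0\leq j\leq r\}.
\]
Divide the indices $i$ into three \emph{zones}
\[
 Z_\ell=\{(\ell-1)m+1,\ldots,\ell m\}\qquad(\ell=1,2,3).
\]

There are exactly $n$ subsets of $\{0,\ldots,r\}$ containing $0$. List
them as $J_0,\ldots,J_{n-1}$, with $J_0=\{0,\ldots,r\}$. Attach a set
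to each letter of the $n$th prism by
\[
 J(a_s)=J(b_s)=J(c_s)=J_s,\qquad
 J(\bar a_s)=J(d_s)=J(\bar c_s)=J_s\setminus\{0\}.
\]
The map $J$ is injective on each $A_\ell$. Define a substitution
$\sigma$ by
\[
 \sigma(x)=\prod_{i\in Z_\ell}\Bigl(t_i\prod_{j\in J(x)}y_{ij}\Bigr)
 \qquad(x\in A_\ell).
\]
All products are taken in increasing order of the index, and the inner
product may be empty. We call the factor in parentheses the $i$th
\emph{block}. The identity $\varepsilon$ will be
\begin{equation}\label{eq:encoded}
 \sigma(U_0)\preceq\sum_{\mathbf w\in H_n}\sigma(\mathbf w).
\end{equation}
Its left side contains every letter of $X$ exactly once.

\begin{lemma}[Simultaneous deletion]\label{lem:valid}
Identity \eqref{eq:encoded} holds in $\mathcal P^\bot$ and in every
ai-semiring with at most $h$ elements.
\end{lemma}

\begin{proof}
Let $S\in\mathcal P$ and take an assignment in $S^\bot$. If some letter
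has value $\bot$, then so does the left side, and the inequality holds.
Otherwise all values lie in $S$, and \eqref{eq:encoded} is an instance
of \eqref{eq:prism}.

Now let $|T|\leq h$, and let $\varphi:X^+\to T$ be an evaluation. For
$0\leq j\leq r$ form the tuple
\[
 \bigl(\varphi(t_iy_{i0}y_{i1}\cdots y_{ij})\bigr)_{1\leq i\leq3m}
 \in T^{3m}.
\]
Since $r+1>|T|^{3m}$, the tuples coincide for two indices $j<j'$.
Deleting the factor $y_{i,j+1}\cdots y_{ij'}$ from the $i$th block of
$\sigma(U_0)$ therefore preserves the value of that block, for every
$i$. The set $\{0,\ldots,r\}\setminus\{j+1,\ldots,j'\}$ equals $J_s$
for some $s\ne0$, and the word obtained by all these deletions is
$\sigma(U_s)$. Thus the left side of \eqref{eq:encoded} has the same
value as one of the summands on the right.
\end{proof}

\subsection{Routes and an invariant set}

Regard $X$ as the set of arcs of a directed graph with vertices
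$0,1,\ldots,3m$. The arc $t_i$ goes from $i-1$ to $i$, and each
$y_{ij}$ is a loop at $i$. A \emph{route} is a word that is a walk from
$0$ to $3m$. Equivalently, it has the form
\[
 t_1\mathbf y_1t_2\mathbf y_2\cdots t_{3m}\mathbf y_{3m},
\]
where $\mathbf y_i$ is a possibly empty word in the loops at $i$.

For an integer $\mu\geq0$, put
\[
 \pi(\mu)=
 \begin{cases}
 \text{the remainder of }\mu\text{ modulo }p,&M=\flat(C_p),\\
 \mu,&M=\flat(\mathbb Z),\\
 \min\{\mu,1\},&M=E.
 \end{cases}
\]
In all cases $\pi(0)=0$ and $\pi(1)=1$. Let $|\mathbf v|_y$ be the
number of occurrences of $y$ in $\mathbf v$. The \emph{profile} of a
word $\mathbf v\in X^+$ at $i$ is
\[
 \pi_i(\mathbf v)=
 \bigl(\pi(|\mathbf v|_{y_{i0}}),\ldots,
       \pi(|\mathbf v|_{y_{ir}})\bigr).
\]
A route $\mathbf v$ is \emph{balanced} if
$\pi_i(\mathbf v)=\pi_{i'}(\mathbf v)$ whenever $i$ and $i'$ lie in
the same zone.

For a prism letter $x$, let $\chi(x)\in\{0,1\}^{r+1}$ be the
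characteristic vector of $J(x)$. A route $\mathbf v$ has \emph{type}
$x_1x_2x_3$, where $x_\ell\in A_\ell$, if
\[
 \pi_i(\mathbf v)=\chi(x_\ell)
 \qquad(\ell=1,2,3,\ \ i\in Z_\ell).
\]
A route has at most one type, and a route that has a type is balanced.
The word $\sigma(x_1x_2x_3)$ is a route of type $x_1x_2x_3$. Let $K$ be
the set of all routes that have a type belonging to $H_n$. Then
\begin{equation}\label{eq:separation}
 \sigma(\mathbf w)\in K\quad(\mathbf w\in H_n),\qquad
 \sigma(U_0)\notin K.
\end{equation}

The first step places no bound on the number of variables.

\begin{lemma}[Balanced routes]\label{lem:balanced}
Let $\mathbf u$ be a sum of balanced routes and let
$\mathbf v\in X^+$. If $B_0\times M$ satisfies
$\mathbf v\preceq\mathbf u$, then $\mathbf v$ is a balanced route.
\end{lemma}

\begin{proof}
Fix $i$ with $1\leq i\leq 3m$. In $B_0$, assign $e_{12}$ to $t_i$,
assign $e_{11}$ to the letters $t_{i'}$ and $y_{i'j}$ with $i'<i$, and
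assign $e_{22}$ to all remaining letters. Every route has value
$e_{12}$, so $\mathbf v$ has this value by \eqref{eq:minimal}. Hence
$t_i$ occurs exactly once in $\mathbf v$. The letters assigned
$e_{11}$ occur only before it, and those assigned $e_{22}$ only after
it. As this holds for every $i$, the word $\mathbf v$ is a route.

Let $i\ne i'$ belong to one zone, and fix $j$. In the following
assignments, all letters other than $y_{ij}$ and $y_{i'j}$ receive the
multiplicative identity $1$ of $M$.

Suppose that $M$ is the flat extension of a cyclic group with generator
$g$, written multiplicatively. Assign $g$ to $y_{ij}$ and $g^{-1}$ to
$y_{i'j}$. Every balanced route has value $1$. By \eqref{eq:minimal}
so does $\mathbf v$, and this says that
\begin{equation}\label{eq:balance}
 \pi(|\mathbf v|_{y_{ij}})=\pi(|\mathbf v|_{y_{i'j}}).
\end{equation}

Suppose that $M=E$. Assign $\bot$ to $y_{ij}$ and $0$ to $y_{i'j}$.
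A balanced route contains both letters or neither, so its value is
$\bot$ or $1$. The value of $\mathbf v$ is therefore not $0$. Thus
$\mathbf v$ contains $y_{ij}$ if it contains $y_{i'j}$. Interchanging
$i$ and $i'$ gives \eqref{eq:balance} in this case too.
\end{proof}

In the next lemma, variables are replaced by arbitrary finite sums of
words. In particular, different occurrences of a variable may
contribute different words to a product.

\begin{lemma}[Invariance]\label{lem:invariant}
Let $\mathbf q,\mathbf u_1,\ldots,\mathbf u_N$ be words involving at
most $k+2$ variables altogether, and suppose that $B_0\times M$
satisfies
\begin{equation}\label{eq:small}
 \mathbf q\preceq\mathbf u_1+\cdots+\mathbf u_N.
\end{equation}
Let $\theta$ assign a finite nonempty subset of $X^+$ to each variable.
If $\theta(\mathbf u_\nu)\subseteq K$ for all $\nu$, then
$\theta(\mathbf q)\subseteq K$.
\end{lemma}

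\begin{proof}
Let $Y$ be the set of variables on the right side of \eqref{eq:small}.
Every variable of $\mathbf q$ belongs to $Y$, as one sees by assigning
$e_{11}$ to the members of $Y$ and $0$ to all other variables.

\emph{Step 1: an uncut block in each zone.}
Let $z\in Y$. Choose an occurrence of $z$ in some $\mathbf u_\nu$, and
choose an image word at every other position of $\mathbf u_\nu$. This
gives possibly empty words $\mathbf p,\mathbf p'$ with
$\mathbf p\,\theta(z)\,\mathbf p'\subseteq K$. Hence all words of
$\theta(z)$ are walks with the same initial vertex $\alpha(z)$ and the
same terminal vertex $\omega(z)$. Indeed, $\alpha(z)$ is the end of
$\mathbf p$, or $0$ if $\mathbf p$ is empty, and $\omega(z)$ is the
beginning of $\mathbf p'$, or $3m$ if $\mathbf p'$ is empty.

At most $2k+4<m$ vertices have the form $\alpha(z)$ or $\omega(z)$.
Choose $i_\ell\in Z_\ell$ different from all of them, for
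$\ell=1,2,3$. Say that $z$ \emph{crosses} $i_\ell$ if
$\alpha(z)<i_\ell<\omega(z)$.

Suppose that a route is factorized as
$\mathbf v_1\cdots\mathbf v_g$, with $\mathbf v_\mu\in\theta(z_\mu)$
and $z_\mu\in Y$. Then
\[
 0=\alpha(z_1)\leq\omega(z_1)=\alpha(z_2)\leq\cdots
  \leq\omega(z_g)=3m,
\]
and this sequence avoids $i_1,i_2,i_3$. Consequently:
\begin{enumerate}
\item[$(*)$] For each $\ell$ there is exactly one position $\mu_\ell$
whose variable crosses $i_\ell$. The factor $\mathbf v_{\mu_\ell}$
contains all occurrences in the route of loops at $i_\ell$, and
$\mu_1\leq\mu_2\leq\mu_3$.
\end{enumerate}

\emph{Step 2: decoding.}
Fix $\mathbf v\in\theta(\mathbf q)$, together with a factorization of
$\mathbf v$ into image words of the successive variables of
$\mathbf q$. Applying $\theta$ to \eqref{eq:small} shows that
$B_0\times M$ satisfies
$\mathbf v\preceq\sum_\nu\theta(\mathbf u_\nu)$. By
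Lemma~\ref{lem:balanced}, $\mathbf v$ is a balanced route.

By $(*)$, a variable that crosses some $i_\ell$ occurs at most once in
$\mathbf q$. If it does occur, let $\eta(z)$ be the factor of
$\mathbf v$ corresponding to this variable $z$. For every other
$z\in Y$, let $\eta(z)$ be any word of $\theta(z)$. Then $\eta$ is a
word substitution, and $\eta(\mathbf u_\nu)\in K$ for every $\nu$.

Suppose that $z$ crosses $i_\ell$, and choose $\mathbf u_\nu$
containing $z$. By $(*)$, the words $\eta(z)$ and $\eta(\mathbf u_\nu)$
have the same profile at $i_\ell$. Hence there is a unique letter
$\lambda_\ell(z)\in A_\ell$ such that
\[
 \pi_{i_\ell}(\eta(z))=\chi(\lambda_\ell(z)).
\]
If $z$ does not cross $i_\ell$, let $\lambda_\ell(z)$ be the empty
word. Put
\[
 \lambda(z)=\lambda_1(z)\lambda_2(z)\lambda_3(z),
\]
and extend $\lambda$ multiplicatively to words over $Y$.

Applying $(*)$ to $\eta(\mathbf u_\nu)$ shows that
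$\lambda(\mathbf u_\nu)$ is the type of this route. In particular,
$\lambda(\mathbf u_\nu)\in H_n$. Applying $(*)$ to $\mathbf v$ gives
$\lambda(\mathbf q)=x_1x_2x_3$, where $x_\ell\in A_\ell$ and
$\pi_{i_\ell}(\mathbf v)=\chi(x_\ell)$. Since $\mathbf v$ is balanced,
it has type $\lambda(\mathbf q)$.

\emph{Step 3: reduction to a proper subfamily.}
Put $F=\{\lambda(\mathbf u_\nu):1\leq\nu\leq N\}\subseteq H_n$. The
middle letter of each word in $F$ is $\lambda_2(z)$ for some $z\in Y$.
Thus at most $k+2$ middle letters occur in $F$, whereas $2n>k+2$ occur
in $H_n$. Hence $F\ne H_n$.

Because $M$ has a multiplicative identity, \eqref{eq:small} remains
valid in $M$ under the substitution $\lambda$, even though $\lambda$
may erase variables. So $M$ satisfies
$\lambda(\mathbf q)\preceq\sum_{\mathbf w\in F}\mathbf w$.
Lemma~\ref{lem:proper} gives $\lambda(\mathbf q)\in F\subseteq H_n$,
and therefore $\mathbf v\in K$.
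\end{proof}

\subsection{Finite witnesses}

The witness is the syntactic semiring of $K$, in the sense of
Pol\'ak \cite{Polak}.

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Let $\varepsilon$ be \eqref{eq:encoded}. Part (i) is
Lemma~\ref{lem:valid}. For finite nonempty sets $L,L'\subseteq X^+$,
write $L\equiv L'$ if
\[
 \mathbf pL\mathbf p'\subseteq K
 \quad\Longleftrightarrow\quad
 \mathbf pL'\mathbf p'\subseteq K
\]
for all possibly empty words $\mathbf p,\mathbf p'$ over $X$. This
equivalence respects unions and multiplication by a word on either
side. It is therefore a congruence on the free ai-semiring on $X$. Let
$W$ be the quotient.

The language $K$ is regular. For $M=\flat(\mathbb Z)$ it is finite.
In the other cases, a finite automaton can record the current vertex
and the value of $\pi$ on the multiplicity of each loop. So $K$ has
finitely many syntactic classes of words. The $\equiv$-class of $L$ is
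determined by the syntactic classes that $L$ meets. Hence $W$ is
finite.

Assign to each $x\in X$ the class of $\{x\}$. By
\eqref{eq:separation}, the empty context distinguishes $\sigma(H_n)$
from $\sigma(H_n)\cup\{\sigma(U_0)\}$. This proves (ii).

For (iii), it is enough to consider an inequality
$\mathbf q\preceq\mathbf u$ of $B_0\times M$ in at most $k$ variables,
with $\mathbf q$ a word. Represent an assignment in $W$ by a map
$\theta$ to finite nonempty subsets of $X^+$. Suppose that
$\mathbf p\,\theta(\mathbf u)\,\mathbf p'\subseteq K$. Apply
Lemma~\ref{lem:invariant} to
$z\mathbf qz'\preceq z\mathbf uz'$, where $z,z'$ are new variables sent
to $\{\mathbf p\},\{\mathbf p'\}$; omit either variable if its word is
empty. We obtain
$\mathbf p\,\theta(\mathbf q)\,\mathbf p'\subseteq K$. Thus
$\theta(\mathbf q)\cup\theta(\mathbf u)\equiv\theta(\mathbf u)$, so the
inequality holds in $W$.
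\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variety $\mathcal V$ contains $B_0\times M$ for some test semiring
$M$. Suppose that it has a basis whose identities involve at most $k$
variables. Apply Theorem~\ref{thm:witness} with $h=\max\{2,|T|\}$.
By (iii), $W$ satisfies the basis and hence belongs to $\mathcal V$.
By (i), $\mathcal V$ satisfies $\varepsilon$. This contradicts (ii).
\end{proof}

\begin{remark}\label{rem:independent}
The semiring $B_2(C_p)$ satisfies $x^{p+1}y\preceq xy+yx$, since
$xy=yx\ne0$ forces $x$ and $y$ into the same subgroup. This inequality
fails in $S_7$ at $x=a$, $y=1$. It also fails in the flat semiring
$\{a,b,ab,0\}$ whose only nonzero products are $ab=ba$. The latter
belongs to the nil variety used as the lower endpoint in
\cite[Theorem 1.1]{YS}. Thus the theorems of \cite{WYW,YS} do not apply
to $B_2(C_p)$. Nor do \cite[Theorem 6.1]{JRZ} and \cite{RYZ}, because
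its subgroups are abelian and it is not inherently nonfinitely based.
\end{remark}

\begin{remark}
The witnesses in \cite[Theorem 3.2]{SY} have size linear in $k$ and do
not depend on the group. We claim neither property for $W$.
\end{remark}

\section{Inverse semigroups and adjoined elements}
\label{sec:consequences}

\subsection{Finite semirings}

We shall use two of the earlier results in the following form.

\begin{lemma}\label{lem:known}
Let $S$ be a finite ai-semiring.
\begin{enumerate}[$(\rm i)$]
\item If $S_7\in\V(S)$, then $S$ is strongly nonfinitely based
\textup{\cite[Theorem 1.1]{WYW}, \cite[Corollary 1.2]{YS}}.
\item If $S$ has a nonabelian nilpotent subgroup, then $S$ is strongly
nonfinitely based \textup{\cite[Theorem 6.1]{JRZ}}.
\end{enumerate}
\end{lemma}

In the presence of $B_0$, any nontrivial subgroup suffices.

\begin{theorem}\label{thm:finite}
Let $S$ be a finite ai-semiring with $B_0\in\V(S)$. Then $S$ is
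strongly nonfinitely based under either of the following conditions:
\begin{enumerate}[$(\rm i)$]
\item $S$ has a nontrivial subgroup;
\item $S$ has an element that is neutral for addition and absorbing
for multiplication.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to find a test semiring in $\V(S)$. Theorem~\ref{thm:main}
then applies to $\V(T)$ for every finite $T$ with $S\in\V(T)$.

In case (i) we use a standard argument; compare \cite{JRZ}. Take a
subgroup $C$ of prime order $p$, with identity $1$. If $g\leq g'$ in
$C$, then $x=g^{-1}g'$ satisfies $1\leq x\leq\cdots\leq x^p=1$, so
$g=g'$. A sum of two or more distinct elements of $C$ therefore lies
outside $C$. The subsemiring generated by $C$ consists of $C$ and the
set $D$ of these sums. Adding an element of this subsemiring to a
member of $D$, or multiplying by it on either side, gives a member of
$D$. Collapsing $D$ yields $\flat(C)$.

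In case (ii), choose $N\geq1$ such that all $N$th powers in $S$ are
idempotent. The identity
\[
 x^N\approx(x^N+x^Nyx^N)^N
\]
fails in $B_0$ at $x=e_{11}$, $y=0$, so it fails in $S$. Let $e$ and
$b$ be the values of its left and right sides under a failing
assignment. They are idempotents with $e<b$ and $eb=be=b$. Let $o$ be
the element in (ii). Then $o\leq e$, and $o\ne e$ because $eb\ne e$.
Thus $\{o,e,b\}\cong E$.
\end{proof}

For example, identify the zeros of $B_0$ and $\flat(C_2)$, and let all
mixed sums and products be zero. This gives a strongly nonfinitely
based flat semiring with six elements. The semirings $B_0^\bot$ and
$B_2^\bot$ are also strongly nonfinitely based, although $B_0$ and
$B_2$ are finitely based. The ordinary finite basis problem for
$B_0^\bot$ falls under Wang's classification of five-element
ai-semirings \cite{Wang}; what is added here is the strong property.

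A \emph{natural inverse semiring}, or naturally semilattice-ordered
inverse semigroup, is an inverse semigroup whose natural partial order
has binary meets, with the meet taken as addition.

\begin{theorem}\label{thm:inverse}
A finite natural inverse semiring is either finitely based or strongly
nonfinitely based.
\end{theorem}

\begin{proof}
By \cite[Theorem 5.22]{SY}, the variety of a nonfinitely based finite
natural inverse semiring contains $S_7$, or $\flat(P)$ for a finite
nonabelian $p$-group $P$, or $B_2(C_p)$ for a prime $p$. The first two
are strongly nonfinitely based by Lemma~\ref{lem:known}, and the third
is so by Corollary~\ref{cor:brandt}.
\end{proof}

Thus the structural criterion of \cite[Theorem 5.17]{SY} also decides
strong nonfinite basability. In the transfer statement
\cite[Corollary 5.24]{SY}, the larger semiring may now be any finite
ai-semiring.

\subsection{Arbitrary groups}

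For $|I|\geq2$, let $B_I^1(G)$ be the natural inverse semiring on the
Brandt semigroup with an identity element adjoined. We write $B_2^1$
in the case of two indices and a trivial group.

\begin{corollary}\label{cor:arbitrary}
Let $G$ be any group, let $|I|\geq2$, and let $T$ be a finite
ai-semiring. Then $B_I(G)^\bot\times T$ has no bounded-variable basis.
If $G$ is nontrivial, the same holds for $B_I(G)\times T$ and
$B_I^1(G)\times T$.
\end{corollary}

\begin{proof}
A product of two semirings generates the join of their varieties. By
Lemma~\ref{lem:prism-valid}, the first two products belong to
$\V(T)\vee\mathcal P^\bot$. By \cite[Theorem 6.4]{SY},
\[
 \V(B_I^1(G))=\V(B_2^1)\vee\V(\flat(G)),
\]
so the third belongs to $\V(B_2^1\times T)\vee\mathcal P^\bot$. All
three varieties contain $B_0$. The first contains $E$, and the other
two contain $\flat(G)$. Apply Theorem~\ref{thm:main}.
\end{proof}

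Since $B_2^1$ is nonfinitely based \cite{Volkov,JRZ}, it follows that
$B_I^1(G)$ is nonfinitely based for every group $G$, with no
restriction on its exponent.

\begin{remark}
Suppose that an ai-semiring has an element absorbing both operations.
By \cite[Lemma 2.4]{SY}, naming that element affects neither finite
basability nor the existence of a bounded-variable basis. For such
semirings, the conclusions above therefore hold in the signature
$\{+,\cdot,0\}$ as well.
\end{remark}

\section{Flat semirings}
\label{sec:flat}

For flat semirings with a nontrivial subgroup, the three available
sufficient conditions are together necessary.

\begin{theorem}\label{thm:flat}
Let $S$ be a finite flat semiring with a nontrivial subgroup. Then $S$
is strongly nonfinitely based if and only if at least one of the
following holds:
\begin{enumerate}[$(\rm i)$]
\item $B_0$ embeds in $S$;
\item $S_7$ embeds in $S$;
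\item $S$ has a nonabelian subgroup of prime-power order.
\end{enumerate}
\end{theorem}

Necessity requires finitely based varieties that are generated by a
finite algebra, rather than merely locally finite.

\subsection{Finitely generated envelopes}

\begin{lemma}\label{lem:envelope}
Let $R$ be a finitely based finite ai-semiring, and let $N\geq1$. Let
$\mathcal U$ be the variety of ai-semirings defined by the identities
\begin{equation}\label{eq:guarded}
 x_1\cdots x_N\,\mathbf f\,z_1\cdots z_N
 \approx x_1\cdots x_N\,\mathbf g\,z_1\cdots z_N,
\end{equation}
where $\mathbf f\approx\mathbf g$ ranges over the identities of $R$ and
the $x_i,z_i$ are distinct new variables. Then $\mathcal U$ is finitely
based and is generated by a finite ai-semiring.
\end{lemma}

\begin{proof}
In an ai-semiring $A$, put $a\sim b$ if $uav=ubv$ whenever $u$ and $v$
are products of $N$ elements. A longer product is also a product of $N$
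elements, so $\sim$ is a congruence. Moreover, $A$ satisfies
\eqref{eq:guarded} exactly when $A/{\sim}$ satisfies
$\mathbf f\approx\mathbf g$. It is therefore enough to impose
\eqref{eq:guarded} for the members of a finite basis of $R$. Thus
$\mathcal U$ is finitely based.

The words in a fixed finite set of variables induce finitely many
functions on $R$. By \eqref{eq:guarded}, they fall into finitely many
classes modulo the identities of $\mathcal U$, and so do their sums.
Hence the free algebra $\Phi$ of $\mathcal U$ on $2N+|R|$ generators is
finite. We show that it generates $\mathcal U$.

For a term $\mathbf u$ and words $\mathbf p,\mathbf p'$ of length $N$,
let $\mathbf u[\mathbf p,\mathbf p']$ be the set of nonempty words
$\mathbf v$ with $\mathbf p\mathbf v\mathbf p'\in\mathbf u$. We claim
that, for a word $\mathbf q$, the inequality
$\mathbf q\preceq\mathbf u$ holds in $\mathcal U$ exactly in the
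following cases:
\begin{enumerate}[$(\rm a)$]
\item $\mathbf q$ has length at most $2N$ and belongs to $\mathbf u$;
\item $\mathbf q=\mathbf p\mathbf v\mathbf p'$, where
$\mathbf p,\mathbf p'$ have length $N$, the word $\mathbf v$ and the
set $\mathbf u[\mathbf p,\mathbf p']$ are nonempty, and $R$ satisfies
$\mathbf v\preceq\mathbf u[\mathbf p,\mathbf p']$.
\end{enumerate}
Sufficiency follows from \eqref{eq:guarded}. For necessity, expand the
substitutions and contexts in a deduction by distributivity. The
deduction splits into steps of the form
\[
 \mathbf c+\mathbf l\mathbf f\mathbf r
 \ \longrightarrow\ \mathbf c+\mathbf l\mathbf g\mathbf r.
\]
Here $R$ satisfies $\mathbf f\approx\mathbf g$, the words
$\mathbf l,\mathbf r$ have length at least $N$, and $\mathbf c$ may be
absent. Such a step preserves the summands of length at most $2N$.
The set $(\mathbf l\mathbf f\mathbf r)[\mathbf p,\mathbf p']$ equals
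$\mathbf l'\mathbf f\mathbf r'$ if $\mathbf l=\mathbf p\mathbf l'$ and
$\mathbf r=\mathbf r'\mathbf p'$, and is empty otherwise. The same is
true with $\mathbf g$ in place of $\mathbf f$. Thus the step preserves
whether $\mathbf u[\mathbf p,\mathbf p']$ is empty and, if it is not,
the function it induces on $R$. Comparing $\mathbf u$ with
$\mathbf q+\mathbf u$ proves the claim.

Now suppose that $\mathbf q\preceq\mathbf u$ fails in $\mathcal U$. If
$\mathbf q$ has length at most $2N$, let $Y$ be its set of variables.
Otherwise write $\mathbf q=\mathbf p\mathbf v\mathbf p'$ with
$\mathbf p,\mathbf p'$ of length $N$, and let $Y$ be the set of
variables of $\mathbf p\mathbf p'$. Choose an assignment $\varphi$ in
$R$. In the second case, if $\mathbf u[\mathbf p,\mathbf p']$ is
nonempty, choose $\varphi$ so that it refutes
$\mathbf v\preceq\mathbf u[\mathbf p,\mathbf p']$.

Take new variables $\xi_a$, $a\in R$. Let $\tau$ fix the members of $Y$
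and send every other variable $x$ to $\xi_{\varphi(x)}$. A word over
$Y$ is its own only preimage under $\tau$. In the first case this gives
$\tau(\mathbf q)\notin\tau(\mathbf u)$. In the second it gives
\[
 \tau(\mathbf u)[\mathbf p,\mathbf p']
 =\tau(\mathbf u[\mathbf p,\mathbf p']),
\]
while $\varphi$ factors through $\tau$. By the claim,
$\tau(\mathbf q)\preceq\tau(\mathbf u)$ fails in $\mathcal U$ in both
cases. It involves at most $2N+|R|$ variables, so it fails in $\Phi$.
Hence $\mathbf q\preceq\mathbf u$ fails in $\Phi$, and
$\mathcal U=\V(\Phi)$.
\end{proof}

\begin{remark}
Take $R$ to have one element. Then $\mathcal U$ contains every
ai-semiring in which all products of $2N+1$ elements are equal. In the
witnesses of \cite[Theorem 3.2]{SY}, every product of four elements is
zero. They therefore all lie in one finitely based variety generated
by a finite semiring, and cannot serve as witnesses for
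Theorem~\ref{thm:main}.
\end{remark}

\subsection{Structure and classification}

For a nonzero idempotent $e$ of a flat semiring, let $G_e$ be the
maximal subgroup with identity $e$.

\begin{lemma}\label{lem:structure}
Let $S$ be a finite flat semiring in which neither $B_0$ nor $S_7$
embeds. Put $N=|S|+1$ and $Q=\{0\}\cup\bigcup_eG_e$. Then
$G_eG_f=\{0\}$ for $e\ne f$, so $Q$ is a subsemiring. If $u$ and $v$
are products of $N$ elements of $S$ and $uyv\ne0$, then $y\in Q$.
\end{lemma}

\begin{proof}
Let $e,f$ be idempotents with $ef\ne0$. Zero-cancellation in
$e(ef)=ef$ and in $(ef)f=ef$ gives $f=ef=e$. Thus distinct nonzero
idempotents have product zero, which proves the first assertion. If
$e\ne f$ and $0\ne a\in eSf$, then $ea=af=a$ and $ae=fa=a^2=0$, so
$\{e,a,f,0\}\cong B_0$. Hence
\begin{equation}\label{eq:corners}
 eSf=\{0\}\qquad\text{for distinct idempotents }e,f.
\end{equation}

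Next we use the argument of \cite[Proposition 2.4]{JRZ}. Let
$0\ne b\in eSe$. The idempotent power of $b$ is $e$ or $0$. If it were
$0$, the last nonzero power $a$ of $b$ would give
$\{e,a,0\}\cong S_7$. Therefore
\begin{equation}\label{eq:local}
 eSe=G_e\cup\{0\}.
\end{equation}

Two of the $N$ nonempty prefixes of the product $u$ have the same
value. So some proper prefix $u_1$ satisfies $u_1=u_1c$ for some
$c\in S$, and hence $u_1=u_1e$ for the idempotent power $e$ of $c$.
Thus $u=u_1eu_2$ with $u_1,u_2\in S$. Likewise $v=v_1fv_2$ with $f$
idempotent. If $uyv\ne0$, then \eqref{eq:corners} and \eqref{eq:local}
give $e=f\neq0$ and $g=eu_2yv_1e\in G_e$. Put $a=g^{-1}u_2$ and
$b=v_1e$. Then
\[
 ayb=e,\qquad ea=a,\qquad be=b.
\]
It follows that $f_1=yba$ and $f_2=bay$ are idempotents, with
$eaf_1=a\ne0$ and $f_2be=b\ne0$. By \eqref{eq:corners}, $f_1=f_2=e$,
so $ae=a$ and $eb=b$. Zero-cancellation in $a(ey)=ay\ne0$ and
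$(ye)b=yb\ne0$ now gives $ey=y=ye$. By \eqref{eq:local}, $y\in G_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Condition (i) is sufficient by Theorem~\ref{thm:finite}, and conditions
(ii) and (iii) are sufficient by Lemma~\ref{lem:known}.

Suppose that none of them holds. Take $N$ and $Q$ as in
Lemma~\ref{lem:structure}, and put $G=\prod_eG_e$. All Sylow subgroups
of $G$ are abelian. By Jackson's theorem \cite{Jackson}, stated in
\cite[Lemma 2.3]{RJZL}, the flat extension of a finite group with this
property is finitely based. Let $\mathcal U$ be the variety of
Lemma~\ref{lem:envelope} for $R=\flat(G)$ and this $N$. It remains to
prove that $S\in\mathcal U$.

Send $g\in G_e$ to the tuple with entry $g$ at $e$ and $0$ elsewhere,
and send $0$ to the zero tuple. This embeds $Q$ in
$\prod_e\flat(G_e)$, so $Q\in\V(R)$.

Let $\mathbf f\approx\mathbf g$ be an identity of $R$. Its two sides
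involve the same variables, as evaluations in $\{1,0\}\leq R$ show.
Evaluate \eqref{eq:guarded} in $S$. If all variables of $\mathbf f$
take values in $Q$, then $\mathbf f$ and $\mathbf g$ have equal values.
Otherwise each side of \eqref{eq:guarded} has a summand in which an
element outside $Q$ has at least $N$ factors on either side. That
summand is zero by Lemma~\ref{lem:structure}, so both sides are zero.

Thus $S$ lies in $\mathcal U$, which is finitely based and generated by
a finite ai-semiring. Hence $S$ is not strongly nonfinitely based.
\end{proof}

\begin{remark}
The proof of necessity does not use the existence of a nontrivial
subgroup. The only finite flat semirings for which strong nonfinite
basability is not decided here are therefore those that have only
trivial subgroups and contain $B_0$ but not $S_7$. The finitely based
semirings $B_0$ and $B_2$ belong to this class, so the subgroup
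hypothesis cannot be removed from Theorem~\ref{thm:flat}.
\end{remark}

\end{document}
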